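\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}{Condition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\title[A short proof of tunneling estimates]{A short proof of the tunneling estimates for perturbed magnetic Dirac systems in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
C\'ardenas, Pavez and Stockmeyer proved tunneling estimates for the Dirac operator $H=H_0+W$ in the plane, where $H_0$ carries a radial magnetic field and $W$ is a matrix potential that is analytic in the angle and may grow at infinity. We give a short, self-contained proof of their theorem. It rests on an elementary inequality for the scalar equation $\dot y+py=f$ and on the invariance of spectral subspaces under $H$. The proof also yields explicit tunneling radii, and decay rates that do not depend on the energy.
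\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let a Dirac particle move in the plane in a radial magnetic field whose flux through the disc of radius $r$ grows like $r^{1+\alpha}$, with $\alpha>0$. Its Hamiltonian $H_0$ conserves angular momentum, and at bounded energy the channel $j\in\Z$ is confined to radii of order $|j|^{1/(1+\alpha)}$. A potential $W$ without rotational symmetry couples the channels, and little is then known about the spectral type of
\[
H=H_0+W.
\]
One can still ask whether the relation between radius and angular momentum survives for all states of bounded energy. \emph{Tunneling estimates} say that it does, up to exponentially small errors. They reduce bounds on the spreading of wave packets to bounds on their angular momentum.

Such estimates were obtained for magnetic Schr\"odinger operators by C\'ardenas, Hundertmark, Stockmeyer and Wugalter \cite{CHSW}. The Dirac case is the main theorem of C\'ardenas, Pavez and Stockmeyer \cite{CPS}. Following \cite{BFS,Gr}, the proof in \cite{CPS} constructs a comparison operator with a spectral gap and applies the Helffer--Sj\"ostrand formula. Two features make this laborious: $H$ is not semibounded, and $W$ need not be $H_0$-bounded. They are handled there by squaring $H_0$, building two partitions of unity, proving a modified relative bound for $W$, and adding a channel-dependent mass term, whose domain must then be studied. We know of no other proof.

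Here we prove the same theorem without these constructions. The argument has three ingredients.

\begin{enumerate}
\item \emph{The equation is kept at first order.} In the variable $t=\log r$, each Fourier component of a state solves a scalar equation $\dot y+py=f$, where $\pm p$ is the flux minus the angular momentum. Where $p$ does not vanish, one integration controls both $\int|p||y|^2$ and $\sup|y|^2$. The first quantity absorbs the growth of $W$, and the second absorbs its local singularities.

\item \emph{The weight vanishes on the allowed region.} We use $G=e^F-1$, where $F$ is a bounded, tent-shaped function supported in the forbidden region. This one function serves as cutoff and as exponential weight. It covers the interior and the exterior region at once.

\item \emph{The spectral subspace is invariant.} The operator $H$ maps the range of $\p=\one_{[-E,E]}(H)$ into itself with norm at most $E$. Hence $\|SH\p\|\le E\|S\p\|$ for every bounded $S$. This lets us absorb the term containing $H\psi$ as if $\psi$ were an eigenfunction.
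\end{enumerate}

Each ingredient has precedents. Weighted energy estimates go back to Agmon \cite{Ag}; for eigenfunctions of first order systems see \cite{Ya}, and for magnetic Dirac operators with angular analyticity see \cite{KS}. The variable $\log r$ is standard in Carleman estimates for Dirac operators \cite{Je,DO}. The absorption in (3) is the device with which Davis and Kahan \cite{DK} estimate solutions of Sylvester's equation. From \cite{CHSW,CPS} we keep the idea of weights that are Lipschitz in $j$, together with the use of Young's inequality to move them past $W$. Our contribution is the combination of these ideas into a direct proof. No result of the cited works is used in it.

\medskip
\noindent\emph{Organization of the paper.}
Section~\ref{sec:model} contains the hypotheses and the main result, Theorem~\ref{thm:main}. Section~\ref{sec:prelim} gives the radial equation and the scalar inequality. In Section~\ref{sec:decay} we state a weighted estimate and deduce Theorem~\ref{thm:main} from it. That estimate is proved in Section~\ref{sec:proof}.

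\section{The model and the main result}\label{sec:model}

\subsection{The model}
Let $\mathcal H=L^2(\R^2,\C^2)$, let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices, and let $(r,\theta)$ be polar coordinates. For a radial magnetic field $B$ we set
\[
H_0=(\sigma_1,\sigma_2)\cdot\big(-i\nabla-A(r)\mathbf e_\theta\big),
\qquad A(r)=\frac1r\int_0^r B(r')\,r'\dd r' .
\]
The flux through the disc of radius $r$ is $\Phi(r)=2\pi rA(r)$.

\begin{condition}\label{c1}
The field $B$ is real, radial and in $L^2_{\rm loc}(\R^2)$. For some $\alpha,\Phi_0>0$ we have $\Phi(r)=\Phi_0r^{1+\alpha}+o(r^{1+\alpha})$ as $r\to\infty$.
\end{condition}

By the Cauchy--Schwarz inequality, $A$ is bounded on bounded sets. We abbreviate
\[
b=\frac{\Phi_0}{2\pi},\qquad \sigma=\frac1{1+\alpha},\qquad \langle j\rangle=(1+j^2)^{1/2}.
\]
Every $\psi\in\mathcal H$ has an orthogonal expansion
\begin{equation}\label{eq:fourier}
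\psi(r,\theta)=\frac1{\sqrt{2\pi}}\sum_{j\in\Z}\Theta_j(\theta)\psi_j(r),
\qquad
\Theta_j(\theta)=\begin{pmatrix}e^{ij\theta}&0\\0&e^{i(j+1)\theta}\end{pmatrix},
\end{equation}
with $\psi_j\in L^2(\R_+,r\dd r;\C^2)$. The $j$-th term has total angular momentum $m_j=j+\frac12$, and $P_{m_j}$ denotes the projection onto it. For a matrix potential $W$ we put
\[
W_k(r)=\frac1{2\pi}\int_0^{2\pi}\Theta_k(\theta)^*\,W(r,\theta)\,\Theta_0(\theta)\dd\theta,\qquad k\in\Z .
\]

\begin{condition}\label{c2}
The potential $W\in L^2_{\rm loc}(\R^2,\C^{2\times2})$ is hermitian. There are $\beta\in(0,\infty]$ and a function $v\ge0$, with $\int_0^Rv^2\,r\dd r<\infty$ for all $R>0$, such that
\begin{itemize}
\item[(a)] $\|W_k(r)\|\le v(r)e^{-\beta|k|}$ for all $k\in\Z$ and almost all $r>0$;
\item[(b)] $\displaystyle\mu_*:=\limsup_{r\to\infty}\ \coth^2(\beta/4)\,\frac{v(r)^2}{A(r)^2}<1$.
\end{itemize}
\end{condition}

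For $\beta=\infty$ we read $e^{-\beta|k|}=\delta_{k0}$ and $\coth(\beta/4)=1$. The matrix $\widetilde W(r,k)$ of \cite{CPS} equals $\sqrt{2\pi}\,W_k(r)$, so the hypotheses of \cite{CPS} imply ours.

Throughout, $H$ is \emph{any} self-adjoint extension of $H_0+W$ from $C_c^\infty(\R^2,\C^2)$. This includes the Hamiltonian of \cite{CPS}, which is the closure. We write $\p_I(H)=\one_I(H)$.

\subsection{Main result}

\begin{theorem}\label{thm:main}
Assume Conditions~\ref{c1} and~\ref{c2}. Let $\sqrt{\mu_*}<\lambda<1$ and set
\[
C_1=\big(b(1+\lambda)\big)^{-\sigma}<C_2=\big(b(1-\lambda)\big)^{-\sigma}.
\]
There are $\zeta_1,\zeta_2>0$ such that, for every $E>0$ and $I=[-E,E]$, the interior estimate
\begin{equation}\label{eq:int}
\sum_{j\in\Z}\big\|e^{\zeta_1|j|}\,\one_{[0,C_1|j|^\sigma]}(r)\,P_{m_j}\p_I(H)\big\|^2<\infty
\end{equation}
and the exterior estimate
\begin{equation}\label{eq:ext}
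\sum_{j\in\Z}\big\|e^{\zeta_2r^{1+\alpha}}\,\one_{[C_2\langle j\rangle^\sigma,\infty)}(r)\,P_{m_j}\p_I(H)\big\|^2<\infty
\end{equation}
both hold.
\end{theorem}

\begin{remark}
The main theorem of \cite{CPS} asserts \eqref{eq:int} and \eqref{eq:ext} for some constants $\zeta_1,\zeta_2$ and $C_1<C_2$ that may depend on $E$. Here none of the four depends on $E$. If $\mu_*=0$, the ratio $C_2/C_1$ can be taken arbitrarily close to $1$. For the dynamical consequences of the two estimates we refer to \cite[Section~2]{CPS}.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

\subsection{The radial equation}
From now on $r=e^t$ with $t\in\R$, and a dot denotes $\mathrm d/\mathrm dt$. Since $r\dd r=r^2\dd t$, the formula
\[
(\U\psi)_j(t)=r\,\psi_j(r)
\]
defines a unitary map $\U:\mathcal H\to L^2\big(\R,\mathrm dt;\ell^2(\Z,\C^2)\big)$. For $u$ in the latter space, $|u|=|u(t)|$ is the $\ell^2$-norm at fixed $t$, and $\|u\|^2=\int|u|^2\dd t$. Functions of $(t,j)$ act by multiplication. We set
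\[
\xi=b\,r^{1+\alpha},\qquad (\bW u)_j=\sum_{k\in\Z}W_{j-k}(r)\,u_k .
\]
Then $\dot\xi=(1+\alpha)\xi$, and $rA/\xi\to1$ as $t\to\infty$.

\begin{lemma}\label{lem:radial}
Let $\psi\in\mathcal D(H)$, $u=\U\psi$ and $h=\U H\psi$. Each $u_j$ is locally absolutely continuous and satisfies, almost everywhere,
\begin{equation}\label{eq:radial}
\dot u_j+(\xi-j)\sigma_3u_j=Qu_j+ir\sigma_1(h-\bW u)_j ,
\end{equation}
where $Q=\frac12(1+\sigma_3)+(\xi-rA)\sigma_3$.
\end{lemma}

\begin{proof}
We have $\langle\varphi,H\psi\rangle=\langle(H_0+W)\varphi,\psi\rangle$ for all $\varphi\in C_c^\infty(\R^2,\C^2)$. Thus $H_0\psi=H\psi-W\psi$ in the sense of distributions. In polar coordinates
\[
H_0=-i\begin{pmatrix}0&e^{-i\theta}\big(\partial_r-\frac ir\partial_\theta-A\big)\\[2pt]
e^{i\theta}\big(\partial_r+\frac ir\partial_\theta+A\big)&0\end{pmatrix}.
\]
Test against $\Theta_j(\theta)\chi(r)$ with $\chi\in C_c^\infty((0,\infty),\C^2)$, and use Parseval's identity in $\theta$ for the term $W\psi$. This gives
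\[
-i\sigma_1\Big(\partial_r+\frac1{2r}+\Big(A-\frac{m_j}r\Big)\sigma_3\Big)\psi_j
=(H\psi)_j-\sum_kW_{j-k}\psi_k
\]
as distributions on $(0,\infty)$. Multiplying by $ir^2\sigma_1$ and using $r^2\partial_r\psi_j=\dot u_j-u_j$, we get \eqref{eq:radial} as distributions on $\R$. By Condition~\ref{c2}(a), $|(\bW u)_j|$ is at most a constant times $v|u|$, which is locally integrable. Hence $\dot u_j\in L^1_{\rm loc}(\R)$, and the lemma follows.
\end{proof}

\subsection{A scalar inequality}

\begin{lemma}\label{lem:ode}
Let $p:\R\to\R$ be continuous. Let $y:\R\to\C$ be locally absolutely continuous, tend to $0$ at $\pm\infty$, and vanish at every zero of $p$. Then $f=\dot y+py$ satisfies
\[
\int|p|\,|y|^2\dd t\le\int|y|\,|f|\dd t,
\qquad
\sup_t|y(t)|^2\le2\int|y|\,|f|\dd t .
\]
\end{lemma}

\begin{proof}
Let $(t_-,t_+)$ be a connected component of $\{y\neq0\}$. Then $y$ tends to $0$ at both ends, and $p$ has constant sign in between. Reversing $t$ if necessary, we may assume $p>0$ there. Integrating $\frac12\frac{\mathrm d}{\mathrm dt}|y|^2+p|y|^2=\operatorname{Re}(\bar yf)$ gives
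\[
\frac12|y(\tau)|^2+\int_{t_-}^{\tau}p\,|y|^2\dd t\le\int_{t_-}^{t_+}|y|\,|f|\dd t,
\qquad t_-<\tau<t_+ .
\]
This proves the second inequality. For the first, let $\tau\to t_+$ and sum over the components.
\end{proof}

\section{A weighted estimate and the proof of Theorem~\ref{thm:main}}\label{sec:decay}

We regard $|\xi-j|\le\sqrt{\mu_*}\,\xi$ as the allowed region, and we measure the size of a point $(t,j)$ by
\[
s=\xi+|j| .
\]
The next result gives exponential decay away from the allowed region, with a polynomial loss in $s$.

\begin{theorem}\label{thm:decay}
Assume Conditions~\ref{c1} and~\ref{c2}, and let $\sqrt{\mu_*}<\kappa<1$. There is $\ve>0$ with the following property. For every $E>0$ there is $C<\infty$ such that, with $I=[-E,E]$,
\[
\big\|e^{\ve(|\xi-j|-\kappa\xi)}\,\one_{\{s\le n\}}\,\U\,\p_I(H)\big\|\le C\sqrt n,
\qquad n=1,2,\dots
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
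Let $\Omega=\{(t,j):|\xi-j|\ge\lambda\xi\}$. If $r\le C_1|j|^\sigma$, then $|j|\ge(1+\lambda)\xi$. If $r\ge C_2\langle j\rangle^\sigma$, then $|j|\le(1-\lambda)\xi$. So $\Omega$ contains the regions in both \eqref{eq:int} and \eqref{eq:ext}.

Fix $\kappa\in(\sqrt{\mu_*},\lambda)$ and take $\ve$ from Theorem~\ref{thm:decay}. On $\Omega$ we have $s\le2\xi+|\xi-j|\le(1+2/\lambda)|\xi-j|$, and therefore
\[
\ve\big(|\xi-j|-\kappa\xi\big)\ge\ve\Big(1-\frac\kappa\lambda\Big)|\xi-j|\ge3\zeta s,
\qquad \zeta:=\frac{\ve(\lambda-\kappa)}{3(\lambda+2)} .
\]
Splitting $\Omega$ into the shells $n-1<s\le n$, we obtain from Theorem~\ref{thm:decay}
\[
\big\|e^{2\zeta s}\one_\Omega\,\U\,\p_I(H)\big\|\le\sum_{n\ge1}C\sqrt n\,e^{-\zeta(n-1)}=:C'<\infty .
\]
Since $s\ge|j|$, it follows that
\[
\big\|e^{\zeta s}\one_\Omega\,\U P_{m_j}\p_I(H)\big\|\le C'e^{-\zeta|j|},\qquad j\in\Z .
\]
The right side is square summable and $s=br^{1+\alpha}+|j|$. This proves \eqref{eq:int} and \eqref{eq:ext} with $\zeta_1=\zeta$ and $\zeta_2=b\zeta$.
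\end{proof}

\section{Proof of the weighted estimate}\label{sec:proof}

\subsection{Choice of constants}
Let $K=\coth(\beta/4)=\sum_{k\in\Z}e^{-\beta|k|/2}$. Choose $\ve\in(0,\beta/2)$ and $\eta\in(0,1/3)$, independently of $E$, so small that
\[
\sqrt{\mu_*}+2(1+\alpha)\ve<(1-3\eta)\kappa .
\]
All error terms will be collected in the function
\[
\Lambda=2(1+\alpha)\ve\,\xi+1+|\xi-rA|+Krv .
\]
By Conditions~\ref{c1} and~\ref{c2}(b), there is $t_0$ such that $\Lambda\le(1-3\eta)\kappa\xi$ for $t\ge t_0$. Put $\omega=Krv\,\one_{\{t<t_0\}}$. Then $\Lambda-\omega$ is bounded on $\{t<t_0\}$, and
\[
\|\omega\|^2=\int\omega^2\dd t=K^2\int_0^{e^{t_0}}v^2\,r\dd r<\infty .
\]
Also $r=o(\xi)$ as $t\to\infty$. Given $E>0$, we can therefore fix $M\ge1$ so large that the function $\rho=\kappa\xi+M$ satisfies
\begin{equation}\label{eq:constants}
\Lambda\le(1-3\eta)\rho+\omega,\qquad Er\le\eta\rho,\qquad \sqrt2\,\|\omega\|\le\eta\sqrt M .
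\end{equation}

\subsection{The weights}
Fix $n\ge1$. With $a_+=\max\{a,0\}$, define
\[
F_j(t)=\ve\,\big(\min\{\,|\xi-j|-\rho,\ 2n-s\,\}\big)_+,\qquad G=e^F-1 .
\]
Then $0\le F\le2\ve n$, and
\begin{equation}\label{eq:support}
G_j(t)\neq0\quad\Longrightarrow\quad |\xi-j|>\rho\ \text{ and }\ \xi+|j|<2n .
\end{equation}
Both entries of the minimum are $2$-Lipschitz in $\xi$ and $1$-Lipschitz in $j$. Hence
\begin{equation}\label{eq:lip}
|\dot F_j|\le2(1+\alpha)\ve\,\xi\quad\text{a.e.},\qquad |F_j-F_k|\le\ve|j-k| .
\end{equation}
The second bound and Condition~\ref{c2}(a) give $e^{F_j}\|W_{j-k}\|\le v\,e^{-\beta|j-k|/2}e^{F_k}$. So Young's inequality on $\Z$ yields, for almost every $t$,
\begin{equation}\label{eq:young}
|e^F\bW u|\le Kv\,|e^Fu| .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:decay}}
By \eqref{eq:support}, $\rho\le2n+M$ wherever $G\ne0$. Therefore
\[
N:=\big\|\rho^{1/2}G\,\U\,\p_I(H)\big\|
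\]
is finite, and our task is to bound it. Let $\psi\in\operatorname{Ran}\p_I(H)$ with $\|\psi\|\le1$, and put
\[
u=\U\psi,\qquad h=\U H\psi,\qquad w=Gu .
\]
The vector $H\psi$ lies in $\operatorname{Ran}\p_I(H)$ and has norm at most $E$. Thus
\begin{equation}\label{eq:invariance}
\|\rho^{1/2}Gh\|\le EN .
\end{equation}

\medskip
\noindent\emph{Step 1: the equation for $w$.}
Set $f_j=\dot w_j+(\xi-j)\sigma_3w_j$. By Lemma~\ref{lem:radial},
\[
f=\dot Fe^Fu+GQu+ir\sigma_1\big(Gh-G\bW u\big).
\]
We have $0\le G\le e^F$ and $\|Q\|\le1+|\xi-rA|$. With \eqref{eq:lip} and \eqref{eq:young} this gives $|f|\le r|Gh|+\Lambda|e^Fu|$. Since $e^Fu=w+u$, \eqref{eq:constants} implies
\begin{equation}\label{eq:f}
|f|\le\frac\eta E\,\rho\,|Gh|+\big((1-3\eta)\rho+\omega\big)\big(|w|+|u|\big).
\end{equation}

\medskip
\noindent\emph{Step 2: the scalar inequality.}
Only finitely many $w_j$ are nonzero, and they vanish outside the half-line $\{\xi<2n\}$, on which $\rho$ is bounded. So \eqref{eq:f} shows that $|f|$ and $|\dot w|$ belong to $L^1(\R)+L^2(\R)$. As $|w|\in L^2(\R)$, it follows that
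\[
|w(\tau)|\le\int_\tau^{\tau+1}\big(|w|+|\dot w|\big)\dd t\longrightarrow0\qquad\text{as }\tau\to-\infty .
\]
In particular $w$ is bounded, and
\[
X:=\int|w|\,|f|\dd t<\infty .
\]
Apply Lemma~\ref{lem:ode} to the two entries of each $w_j$, with $p=\pm(\xi-j)$. This is allowed because, by \eqref{eq:support}, $|p|>\rho>0$ wherever $w_j\neq0$. Summing over all entries and using the Cauchy--Schwarz inequality in $\ell^2$, we obtain
\begin{equation}\label{eq:X}
M\|w\|^2\le\|\rho^{1/2}w\|^2\le X,\qquad \sup_t|w(t)|^2\le2X .
\end{equation}

\medskip
\noindent\emph{Step 3: absorption.}
Multiply \eqref{eq:f} by $|w|$ and integrate. We bound the resulting terms by the Cauchy--Schwarz inequality, using \eqref{eq:constants}, \eqref{eq:invariance}, \eqref{eq:X} and $\|u\|\le1$:
\begin{align*}
\frac\eta E\int\rho\,|Gh|\,|w|\dd t&\le\eta N\sqrt X,\\
(1-3\eta)\int\rho\,|w|^2\dd t&\le(1-3\eta)X,\\
\int\omega\,|w|^2\dd t&\le\|\omega\|\sqrt{2X}\sqrt{X/M}\le\eta X,\\
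\int(\rho+\omega)\,|w|\,|u|\dd t&\le\big(\sqrt{2n+M}+\sqrt2\,\|\omega\|\big)\sqrt X\le2\sqrt{2n+M}\,\sqrt X .
\end{align*}
Adding these gives $2\eta X\le\big(\eta N+2\sqrt{2n+M}\big)\sqrt X$. Hence
\[
\|\rho^{1/2}G\,\U\psi\|\le\sqrt X\le\frac N2+\frac{\sqrt{2n+M}}\eta .
\]
The supremum of the left side over $\psi$ is $N$, which is finite. Therefore
\[
N\le\frac{2\sqrt{2n+M}}{\eta} .
\]

Finally, on $\{s\le n\}$ we have $|\xi-j|-\rho\le s\le2n-s$, and so $\ve(|\xi-j|-\kappa\xi)\le\ve M+F$ there. Since $e^F\le1+\rho^{1/2}G$, we conclude that
\[
\big\|e^{\ve(|\xi-j|-\kappa\xi)}\one_{\{s\le n\}}\,\U\,\p_I(H)\big\|
\le e^{\ve M}(1+N)\le e^{\ve M}\Big(1+\frac{2\sqrt{2+M}}\eta\Big)\sqrt n .
\]
The constants $\ve$, $\eta$ and $M$ do not depend on $n$, so the proof is complete. \qed

\end{document}
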